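\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Approximate hyperfiniteness of amenable actions]{Approximate hyperfiniteness and Borel dimension growth of amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orbit equivalence relation of any Borel action of a countable amenable group is a limit of finite Borel equivalence relations, with at most $N^{1/2+o(1)}$ errors on each pair among the first $N$ terms. The same holds for topologically amenable actions on compact spaces. For finitely generated groups, these actions have linear Borel dimension growth if one may discard a small part of each ball. The exponent $1/2$ is optimal for uniformly bounded relations, already for a solvable group.
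\end{abstract}

\maketitle

\section{Introduction}

A countable Borel equivalence relation $E$ is hyperfinite exactly when there are finite Borel equivalence relations $F_n \subseteq E$ such that each pair in $E$ is missed by only finitely many of them. Weiss asked in \cite{W} whether this holds for the orbit equivalence relation of every Borel action of a countable amenable group.

Positive answers have been obtained for groups of polynomial growth \cite{JKL}, abelian groups \cite{GJ}, locally nilpotent groups \cite{SS} and polycyclic groups \cite{CJMST}. The last of these papers introduced \emph{Borel asymptotic dimension} and showed that its finiteness implies hyperfiniteness. Greb\'ik, Marks, Rozho\v{n} and Shinko \cite{GMRS} recently allowed the dimension to grow slowly with the scale. They conjecture that the growth is subexponential for all actions of finitely generated amenable groups, and that subexponential growth implies hyperfiniteness \cite[Conjecture F]{GMRS}. Their first conjecture is open even without the Borel requirement, where it goes back to the work of Dranishnikov and Sapir \cite{DS}.

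The same problems arise for amenable actions of non-amenable groups. Boundary actions of hyperbolic groups are hyperfinite by \cite{MS}, and Naryshkin and Vaccaro proved in \cite{NV1} that they have finite Borel asymptotic dimension. In \cite{NV2} they obtained hyperfiniteness for all treeable relations satisfying a uniform version of amenability. Elek and Tim\'ar \cite{ET} showed that uniform amenability is equivalent to a randomized form of hyperfiniteness.

The deterministic results above rely on the geometry or the growth of the orbits. Our first theorem uses amenability alone, and gives a bound on the number of errors whose order is the same for all groups, however fast their F{\o}lner function grows. We call an action of a countable group $G$ on $X$ \emph{admissible} if either $G$ is amenable and the action is Borel, or $X$ is compact metrizable and the action is topologically amenable. Freeness is never assumed.

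\begin{theoremi}\label{thm:A}
Let $E$ be the orbit equivalence relation of an admissible action. There are finite Borel equivalence relations $F_n \subseteq E$ such that
\[
\sum_{n \,:\, (x,y)\notin F_n} \frac{1}{\sqrt n\,\log^2(n+1)} < \infty, \text{ for every } (x,y) \in E.
\]
In particular, each pair in $E$ is missed by $o(\sqrt N \log^2 N)$ of $F_1,\dots,F_N$.
\end{theoremi}

The relations are chosen one at a time. We keep weights on the oriented edges of a Schreier graph, and multiply the weight of an edge by $e^\eta$ whenever it is cut. The key step (Proposition \ref{prop:partition}) produces a partition together with a flow which cancels this increase to first order. The total weight at each vertex then grows by a factor of only about $1+\eta^2$, and this is the source of the square root. The scheme is a form of the multiplicative weights method \cite{AHK}, and the passage from $\eta$ to $\eta^2$ is the one in Cheeger's inequality. The partition comes from an exhaustion by finite sets in the tradition of \cite{CFW}; compare also the F{\o}lner layerings of \cite{GMRS}.

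The same argument bounds the dimension at each scale. The first conjecture of \cite{GMRS} is equivalent to the existence of $e^{o(r)}$ uniformly bounded Borel equivalence relations such that each set of diameter at most $r$ lies in a class of one of them. We show that $O(r)$ relations suffice to capture most of such a set, in whatever way it is weighted.

\begin{theoremi}\label{thm:B}
There is an absolute constant $C$ with the following property. Consider an admissible action of a group with a finite symmetric generating set $S$, where $|S| \ge 2$. For every integer $r \ge 1$ and every $0<\eps\le 1/2$ there are
\[
N \le C\, r \log|S| \cdot \eps^{-2}\log^2(1/\eps)
\]
uniformly bounded Borel equivalence relations $F_1,\dots,F_N$ such that:
\begin{enumerate}[label=(\arabic*)]
\item any two points at distance at most $r$ are separated by at most $\eps N$ of them;
\item every probability measure whose support has diameter at most $r$ gives mass at least $1-\eps$ to a class of one of them.
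\end{enumerate}
\end{theoremi}

For $r=1$, averaging the classes of a point gives a cobounded $2\eps$-Lipschitz Borel map into an $\ell^1$-simplicial complex of dimension $O(\eps^{-2}\log^2(1/\eps))$. Thus, when dimension is measured by Lipschitz maps into polyhedra, its growth is always polynomial.

We also prove that for every $N \ge 2$ there are $N$ uniformly bounded relations which cut each edge $O(\sqrt N\log N)$ times. This is sharp up to logarithmic factors.

\begin{theoremi}\label{thm:C}
The solvable group $\Zb \wr (\Zb/2\Zb \wr \Zb)$ has an action on a countable set for which the following holds, with some $c>0$. For all large $N$ and any $N$ uniformly bounded equivalence relations, some edge of the Schreier graph is cut by at least $c\sqrt N/\log N$ of them.
\end{theoremi}

Orthogonal marker constructions in the style of \cite{GJ} aim to bound the number of cuts of an edge independently of $N$. Theorem \ref{thm:C} shows that no such bound exists for general actions of solvable groups.

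These results do not answer Weiss' question, which asks for finitely many errors in Theorem \ref{thm:A}. Nor do they prove the conjecture of \cite{GMRS} as stated, which requires $\eps=0$ in item (2) of Theorem \ref{thm:B}. The action in Theorem \ref{thm:C} is hyperfinite, since the set is countable.

In \S\ref{S.pre} we fix notation and recall uniform amenability. The partitions and flows are constructed in \S\ref{S.flows}. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{S.main}, and Theorem \ref{thm:C} in \S\ref{S.sharp}.

\section{Preliminaries on amenable Borel graphs}\label{S.pre}

By a \emph{Borel graph} $\cG=(X,\cE)$ we mean a standard Borel space $X$ with a symmetric irreflexive Borel set $\cE\subseteq X^2$. All graphs have bounded degree. Distances refer to the path metric $\rho$, which is infinite between different components. An equivalence relation $F$ on $X$ is \emph{uniformly bounded} if its classes have uniformly bounded diameter, in which case they are finite. We set
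\[
\chi_F(x,y)=\begin{cases} 0 & \text{if } (x,y)\in F,\\ 1 & \text{otherwise,}\end{cases}
\]
and say that $F$ \emph{separates} $x$ and $y$, or \emph{cuts} the edge between them, if $\chi_F(x,y)=1$. If $G$ acts on $X$ and $S\subseteq G$ is finite and symmetric, the \emph{Schreier graph} of $S$ joins $x$ to $sx$ whenever $s\in S$ and $sx \ne x$.

We use two standard Borel tools. A Borel graph of bounded degree has a Borel proper colouring with finitely many colours \cite[Proposition 4.6]{KST}. Also, when finitely many real unknowns are subject to finitely many linear inequalities with Borel coefficients, solvability is a Borel condition. If the solution set is compact and non-empty, its lexicographically least point is a Borel function of the data. When the unknowns are indexed by edges, we order them using a Borel linear order on $X$.

\begin{definition}[cf.\ \cite{ET,NV2}]\label{def:ua}
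A Borel graph $\cG=(X,\cE)$ is \emph{uniformly amenable} if for every $\eps>0$ there are $R\ge 1$ and a Borel family of probability measures $(p_x)_{x\in X}$ such that $p_x$ is supported on the ball of radius $R$ around $x$, and
\[
\|p_x-p_y\|_1\le\eps, \text{ for every } (x,y)\in\cE.
\]
\end{definition}

\begin{lemma}\label{lemma:ua}
For an admissible action of $G$, the Schreier graph of any finite symmetric set $S\subseteq G$ is uniformly amenable.
\end{lemma}

\begin{proof}
Let $H=\langle S\rangle$. It suffices to find a Borel family of probability measures $m_x$ on a fixed finite subset of $H$ with $\|s\cdot m_x-m_{sx}\|_1\le\eps$ for all $s\in S$ and $x \in X$. Indeed, we can then set $p_x=\sum_{h}m_x(h)\delta_{h^{-1}x}$.

If $G$ is amenable, let $m_x$ be the uniform measure on a F{\o}lner set of $H$. If the action is topologically amenable, there is by definition a continuous map $x\mapsto m_x\in\mathrm{Prob}(G)$ satisfying the estimate with $\eps/2$. Push it forward by an $H$-equivariant map $G\to H$. By compactness of $X$, all the resulting measures have mass at most $\eps/8$ outside one finite set. Moving this mass to the identity gives the required family.
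\end{proof}

\section{Borel Partitions and Flows}\label{S.flows}

Fix a Borel graph $\cG=(X,\cE)$. A \emph{kernel} is a Borel function $P\colon\cE\to[0,1]$ with $\sum_yP(x,y)\le1$ for all $x$. No symmetry or reversibility is assumed. A \emph{flow} is a function $u\colon\cE\to\Rb$ with $u(x,y)=-u(y,x)$. For any function $u$ on $\cE$ we write
\[
Pu(x)=\sum_{y \,:\, (x,y)\in\cE}P(x,y)u(x,y).
\]
We fix a kernel $P$, extended by zero outside $\cE$. Our goal is a uniformly bounded partition whose cut edges are compensated, at every vertex, by a small flow.

\begin{definition}\label{def:removable}
Let $Y\subseteq X$ and $\delta>0$. A non-empty finite set $A\subseteq Y$ is \emph{$\delta$-removable in $Y$} if there is a flow $u$ with $|u|\le1$, supported on the edges inside $A$, such that
\[
Pu(x)+\sum_{y\in Y\setminus A}P(x,y)\le\delta, \text{ for every } x\in A.
\]
\end{definition}

This is a pointwise F{\o}lner condition: the flow spreads the boundary of $A$ over all of $A$. Where it fails, we obtain a flow of a different kind.

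\begin{lemma}\label{lemma:alternative}
Let $Y\subseteq X$, and let $B\subseteq Y$ be a finite set with no subset that is $\delta$-removable in $Y$. Then there is a flow $v$ with $|v|\le1$, supported on the edges inside $Y$ that meet $B$, such that $Pv(x)\le-\delta$ for every $x\in B$.
\end{lemma}

\begin{proof}
Let $\kappa(a)=\max\{-1,\min\{a,1\}\}$. For $t>0$, we look for $h_t\colon Y\to\Rb$ which vanishes outside $B$ and satisfies
\begin{equation}\label{eq:poisson}
t\,h_t(x)+\sum_{y\in Y}P(x,y)\,\kappa\big(h_t(x)-h_t(y)\big)=\delta, \text{ for every } x\in B.
\end{equation}
The sum has absolute value at most $1$, so a solution exists by Brouwer's fixed point theorem. Moreover $h_t\ge0$, because at a negative minimum the left side of \eqref{eq:poisson} would be negative.

Let $t\to0$ along a sequence for which each $h_t(x)$ converges in $[0,\infty]$, and each $\kappa(h_t(x)-h_t(y))$ converges, to $u(x,y)$ say. This involves only finitely many non-trivial conditions. Let $A\subseteq B$ be the set where $h_t$ tends to infinity.

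Suppose that $A$ is non-empty. Since $t\,h_t\ge0$, we get $\sum_{y\in Y}P(x,y)u(x,y)\le\delta$ for $x\in A$. We also have $u(x,y)=1$ for $x\in A$ and $y\in Y\setminus A$. The restriction of $u$ to the edges inside $A$ therefore shows that $A$ is $\delta$-removable, a contradiction.

Hence $A$ is empty, so $t\,h_t\to0$ and $\sum_{y\in Y}P(x,y)u(x,y)=\delta$ for all $x \in B$. Take $v=-u$ on the edges inside $Y$, and $v=0$ elsewhere.
\end{proof}

The next lemma is the only step of the construction that uses amenability.

\begin{lemma}\label{lemma:average}
Let $\eps$, $R$ and $(p_x)_{x \in X}$ be as in Definition \ref{def:ua}. Let $Y\subseteq X$ be Borel, and suppose that no set of diameter at most $2R$ is $\delta$-removable in $Y$. Then there is a Borel flow $v$ with $|v|\le1$, supported on the edges inside $Y$, such that $Pv\le-\delta+\eps$ on $Y$.
\end{lemma}

\begin{proof}
For $z\in X$, the set $B_z=\{x\in Y\mid p_x(z)>0\}$ has diameter at most $2R$. Apply Lemma \ref{lemma:alternative} to it, choosing the flow $v_z$ in a Borel way, and set
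\[
v(x,y)=\sum_z\min\{p_x(z),p_y(z)\}\,v_z(x,y).
\]
This is a Borel flow with $|v|\le1$, supported on the edges inside $Y$. Replacing the minimum by $p_x(z)$ changes $v(x,y)$ by at most $\eps$. For $x\in Y$ we thus have
\[
Pv(x)\le\sum_zp_x(z)\,Pv_z(x)+\eps\le-\delta+\eps,
\]
since $x\in B_z$ whenever $p_x(z)>0$.
\end{proof}

\begin{proposition}\label{prop:partition}
Let $\cG$ be uniformly amenable, let $P$ be a kernel and let $L\ge1$ be an integer. There are a uniformly bounded Borel equivalence relation $F$ and a Borel flow $w$ with $|w|\le10L$ such that
\[
P(\chi_F+w)(x)\le2^{1-L}, \text{ for every } x\in X.
\]
\end{proposition}

\begin{proof}
Set $\delta_j=2^{j-L}$ for $0\le j\le L$, and take $R$ and $(p_x)_{x \in X}$ for $\eps=\delta_0/2$. Let $\cA$ be the standard Borel space of non-empty sets of diameter at most $2R$. Joining distinct members of $\cA$ at distance at most $1$ gives a Borel graph of bounded degree. We can therefore partition $\cA$ into Borel families $\cA_0,\dots,\cA_{M-1}$, each consisting of sets at mutual distance at least $2$.

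We construct Borel sets $X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_{L+1}$. Given $Y_j$, perform the following steps for $i=0,1,2,\dots$, starting with $Y_j$ as the current set. At step $i$, delete all members of $\cA_{i\bmod M}$ which are $\delta_j$-removable in the current set. Let $Y_{j+1}$ consist of the points that survive all these steps.

No $A\in\cA$ is $\delta_j$-removable in $Y_{j+1}$. Indeed, from some step on the current set agrees with $Y_{j+1}$ on the finitely many points within distance $1$ of $A$, so such an $A$ would have been deleted. Since singletons are $1$-removable and $\delta_L=1$, it follows that $Y_{L+1}=\emptyset$. The deleted sets are thus the classes of a uniformly bounded Borel equivalence relation $F$.

Sets deleted at the same step are not adjacent. Hence each edge cut by $F$ has one endpoint which is deleted strictly before the other. Define a Borel flow $u$ as follows. Inside a class of $F$, it is a flow witnessing that the class was removable when it was deleted. If $(x,y)$ is cut and $x$ is deleted first, let $u(x,y)=1/2=-u(y,x)$.

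On a cut edge $(x,y)$, the function $\frac12\chi_F+u$ equals $1$ if $y$ is deleted after $x$, and $0$ otherwise. Definition \ref{def:removable} therefore gives
\begin{equation}\label{eq:peel}
P(\chi_F+2u)(x)\le2\delta_j, \text{ for every } x\in Y_j\setminus Y_{j+1}.
\end{equation}

For $1\le j\le L$, apply Lemma \ref{lemma:average} to $Y_j$ with $\delta=\delta_{j-1}$. We get a Borel flow $v_j$ with $|v_j|\le1$ such that
\[
Pv_j\le-\delta_{j-1}+\delta_0/2\le-\delta_j/4 \text{ on } Y_j, \qquad Pv_j=0 \text{ outside } Y_j.
\]
Set $w=2u+8\sum_{j=1}^Lv_j$, so that $|w|\le2+8L\le10L$. All the functions $Pv_j$ are non-positive. By \eqref{eq:peel}, $P(\chi_F+w)$ is at most $2\delta_j-2\delta_j=0$ on $Y_j\setminus Y_{j+1}$ for $j\ge1$, and at most $2\delta_0=2^{1-L}$ on $Y_0\setminus Y_1$.
\end{proof}

\section{Approximate Hyperfiniteness and Dimension Growth}\label{S.main}

Theorems \ref{thm:A} and \ref{thm:B} both follow from the next statement about graphs.

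\begin{theorem}\label{thm:main}
Let $X$ be a standard Borel space.
\begin{enumerate}[label=(\arabic*)]
\item\label{item:finite} Let $\cG$ be a uniformly amenable Borel graph on $X$ of degree at most $\Delta$, and let $N\ge1$ and $L\ge7$ be integers. There are uniformly bounded Borel equivalence relations $F_1,\dots,F_N$ such that every edge is cut by at most
\[
2^L\log\Delta+123\,NL^2\,2^{-L}
\]
of them.
\item\label{item:infinite} Let $\cG_n=(X,\cE_n)$ be uniformly amenable Borel graphs with $\cE_1\subseteq\cE_2\subseteq\cdots$. There are Borel equivalence relations $F_n$, with $F_n$ uniformly bounded in $\cG_n$, such that
\[
\sum_{n=1}^\infty\frac{\chi_{F_n}(x,y)}{\sqrt n\,\log^2(n+1)}<\infty, \text{ for every } (x,y)\in\bigcup_k\cE_k.
\]
\end{enumerate}
\end{theorem}

For fixed $\Delta$, choosing $2^L$ of order $\sqrt N\log N$ in item \ref{item:finite} gives the bound $O(\sqrt N\log N)$ announced in the introduction.

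Consider first a free action of $\Zb$. Here one can cut the orbits into long intervals $N$ times without ever cutting the same edge twice, by keeping each new endpoint away from the earlier ones. In a general graph the edges that have already been cut may form infinite clusters, which every later partition must cut again. We therefore give up on avoiding them, and record the number of cuts of an edge in the product of the weights of its two orientations. A flow can shift weight from one orientation to the other without changing this product. The following lemma uses that freedom to keep the total weight at each vertex almost constant.

\begin{lemma}\label{lemma:update}
Let $\cG=(X,\cE)$ be uniformly amenable, let $\Lambda>0$, and let $W\colon\cE\to(0,\infty)$ be Borel with $\sum_yW(x,y)\le\Lambda$ for all $x$. Let $L\ge7$ be an integer and $\eta=2^{-L}$. There are a uniformly bounded Borel equivalence relation $F$ and a Borel function $W'\colon\cE\to(0,\infty)$ such that
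\begin{align*}
W'(x,y)W'(y,x)&=W(x,y)W(y,x)\,e^{2\eta\chi_F(x,y)} &&\text{for every } (x,y)\in\cE,\\
\sum_yW'(x,y)&\le\Lambda\,e^{123L^2\eta^2} &&\text{for every } x\in X.
\end{align*}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:partition} to the kernel $P=W/\Lambda$, and set
\[
\tau=\eta(\chi_F+w), \qquad W'=We^{\tau}.
\]
The first formula holds because $w$ is a flow and $\chi_F$ is symmetric. As $L\ge7$, we have $|\tau|\le11L\eta\le1$, so $e^\tau\le1+\tau+\tau^2$. Since $P\tau\le2\eta^2$, we conclude that
\[
\sum_yW'(x,y)=\Lambda\,P(e^\tau)(x)\le\Lambda\big(1+2\eta^2+121L^2\eta^2\big)\le\Lambda\,e^{123L^2\eta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For \ref{item:finite}, start with $W=1$ and $\Lambda=\Delta$, and apply Lemma \ref{lemma:update} $N$ times with $\eta=2^{-L}$. Each final weight is at most $\Delta e^{123NL^2\eta^2}$. If an edge is cut $\ell$ times, the product of its two final weights is $e^{2\eta\ell}$. Hence $\eta\ell\le\log\Delta+123NL^2\eta^2$, as required.

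For \ref{item:infinite}, set
\[
L_n=7+\big\lceil\log_2\big(\sqrt n\,\log^2(n+2)\big)\big\rceil, \qquad \eta_n=2^{-L_n}.
\]
Then $\eta_n$ is comparable to $1/(\sqrt n\log^2(n+1))$, and $K=123\sum_nL_n^2\eta_n^2$ is finite. Let $\Delta_n\ge1$ bound the degree of $\cG_n$, and let $\cE_0=\emptyset$.

At stage $n$ we have weights on $\cE_{n-1}$. Extend them to $\cE_n$ by giving each new oriented edge the weight $a_n=2^{-n}/\Delta_n$. This adds at most $2^{-n}$ to the total weight at each vertex. Then apply Lemma \ref{lemma:update} to $\cG_n$ with $L=L_n$, obtaining $F_n$ and new weights on $\cE_n$.

By induction, the total weight at a vertex never exceeds $e^K\sum_n2^{-n}=e^K$. For $(x,y)\in\cE_k\setminus\cE_{k-1}$, it follows that
\[
a_k^2\exp\Big(2\sum_{n\ge k}\eta_n\chi_{F_n}(x,y)\Big)\le e^{2K},
\]
so the series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write the group as an increasing union of finite symmetric sets. Their Schreier graphs are uniformly amenable by Lemma \ref{lemma:ua}, and every pair of distinct equivalent points is an edge in one of them. Now apply item \ref{item:infinite} of Theorem \ref{thm:main}. For the last assertion, the number of errors with index in $[M,N]$ is at most $\sqrt N\log^2(N+1)$ times the tail of the series from $M$ on, and this tail tends to zero as $M \to \infty$.
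\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The graph joining distinct points at distance at most $r$ is the Schreier graph of a finite symmetric set. It is therefore uniformly amenable, and its degree is at most $\Delta=|S|^{2r}$. Let $L\ge7$ be least with $123L^22^{-L}\le\eps/2$. Then
\[
L=O(\log(1/\eps)), \qquad 2^L=O\big(\eps^{-1}\log^2(1/\eps)\big).
\]
With $N=\lceil2^{L+1}\eps^{-1}\log\Delta\rceil$, item \ref{item:finite} of Theorem \ref{thm:main} gives the first assertion.

Let $\mu$ be a probability measure whose support has diameter at most $r$. Integrating the first assertion against $\mu\times\mu$, we find $n$ with $(\mu\times\mu)(F_n)\ge1-\eps$. This quantity equals $\sum_A\mu(A)^2$, where $A$ runs over the classes of $F_n$, and so is at most $\max_A\mu(A)$.
\end{proof}

\section{Optimality of the Exponent}\label{S.sharp}

We first find a small set of vectors in $\Zb^m$ for which many cuts are unavoidable. The rotation argument below is taken from Kindler and O'Donnell \cite{KO}, and the random choice of the vectors is in the spirit of Alon and Roichman \cite{AR}.

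\begin{lemma}\label{lemma:lattice}
For every sufficiently large $m$ there are $v_1,\dots,v_k\in\Zb^m$, with $k=m^4$, satisfying the following. For any equivalence relations $F_1,\dots,F_m$ on $\Zb^m$ whose classes have uniformly bounded Euclidean diameter, there are $x\in\Zb^m$ and $i\le k$ such that $x$ and $x+v_i$ are separated by at least $\sqrt m/16$ of them.
\end{lemma}

\begin{proof}
Set $\sigma=m^2$, $T=\lceil\sqrt m\rceil$, $\theta=\pi/(2T)$ and $a=\cos\theta$. Then $1-a\le\pi^2/(8m)$, and we may assume $a\ge1/2$. Let $q$ be the centred Gaussian density on $\Rb^m$ with variance $\sigma^2(1-a^2)/a\le\sigma^2$ in each coordinate. Let $\bar q$ be the law of $\lfloor U+V\rfloor\in\Zb^m$, where $U$ is uniform on $[0,1)^m$ and $V$ is independent with density $q$. The measure $\bar q$ is symmetric, and the mean Euclidean norm under it is at most $2m^{5/2}$.

\smallskip
\emph{Choice of the vectors.} Sample $v_1,\dots,v_k$ independently from $\bar q$, and let $\tilde q=\frac1{2k}\sum_i(\delta_{v_i}+\delta_{-v_i})$. With probability at least $1/2$, the average of the $|v_i|$ is at most $4m^{5/2}$. In that case the difference of the Fourier transforms of $\bar q$ and $\tilde q$ is $12\pi m^{5/2}$-Lipschitz on $\Rb^m/\Zb^m$. By Hoeffding's inequality, this difference is at most $1/(2m)$ in absolute value at all points of the grid of mesh $m^{-5}$, except with probability at most $2m^{5m}e^{-m^2/8}$.

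For large $m$ we can thus fix the $v_i$ so that the Fourier transforms differ by at most $1/m$ everywhere. Equivalently, the operators $\bar Q$ and $\tilde Q$ of convolution by $\bar q$ and $\tilde q$ on $\ell^2(\Zb^m)$ satisfy
\begin{equation}\label{eq:sparse}
\|\bar Q-\tilde Q\|\le1/m.
\end{equation}

\smallskip
\emph{A Gaussian measure split by all the relations.} Extend each $F_n$ to $\Rb^m$ through the map $x\mapsto\lfloor x\rfloor$. Let $\gamma_z$ be the Gaussian measure with mean $z$ and covariance $\sigma^2I$. For a class $A$ of $F_n$, the set $\{z\mid\gamma_z(A)>1/2\}$ is open. These sets have uniformly bounded diameter, and for fixed $n$ they are disjoint, so each point lies in at most $m$ of them. By Lebesgue's covering theorem they do not cover $\Rb^m$. Fix $z$ outside all of them.

Let $g,g'$ be independent standard Gaussian vectors, and set
\[
X_j=z+\sigma\big(\cos(j\theta)\,g+\sin(j\theta)\,g'\big), \text{ for } 0\le j\le T.
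\]
The points $X_0$ and $X_T$ are independent with law $\gamma_z$, so each $F_n$ separates them with probability at least $1/2$. All the pairs $(X_j,X_{j+1})$ have the same law. Hence each $F_n$ separates $X_0$ and $X_1$ with probability at least $1/(2T)\ge1/(4\sqrt m)$.

The joint density of $(X_0,X_1)$ is $\phi(x)\phi(y)q(y-x)$, where
\[
\phi(x)=(2\pi a\sigma^2)^{-m/4}\exp\Big(-\frac{|x-z|^2}{2(1+a)\sigma^2}\Big).
\]
This follows from the identity $s^2-2ast+t^2=a(s-t)^2+(1-a)(s^2+t^2)$. Therefore
\begin{equation}\label{eq:cut}
\iint\phi(x)\phi(y)\,q(y-x)\,\chi_{F_n}(x,y)\,dx\,dy\ge\frac1{4\sqrt m}, \text{ for every } n\le m.
\end{equation}
Computing the Gaussian integrals gives
\[
\|\phi\|_2^2=\Big(\frac{1+a}{2a}\Big)^{m/2}\le e^{\pi^2/16}<2, \qquad
\|\nabla\phi\|_2^2=\frac{m\,\|\phi\|_2^2}{2(1+a)\sigma^2}\le m^{-3}.
\]

\smallskip
\emph{Return to the lattice.} Let $\psi(x)$ be the average of $\phi$ over the unit cube $\lfloor x\rfloor+[0,1)^m$. Then $\|\psi\|_2^2\le2$, and the Poincar\'e inequality on cubes gives $\|\phi-\psi\|_2\le m^{-3/2}/\pi$. The kernel $q(y-x)\chi_{F_n}(x,y)$ defines an operator of norm at most $1$ on $L^2(\Rb^m)$. Replacing $\phi$ by $\psi$ thus changes the integral in \eqref{eq:cut} by at most $m^{-3/2}$. Viewing $\psi$ as a function on $\Zb^m$, the new integral equals
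\[
\langle\psi,\bar Q\psi\rangle-\sum_A\langle\psi1_A,\bar Q(\psi1_A)\rangle,
\]
where $A$ runs over the classes of $F_n$. By \eqref{eq:sparse}, replacing $\bar Q$ by $\tilde Q$ changes this by at most $2\|\psi\|_2^2/m\le4/m$. For large $m$ we obtain
\[
\sum_{x,y\in\Zb^m}\psi(x)\psi(y)\,\tilde q(y-x)\,\chi_{F_n}(x,y)\ge\frac1{8\sqrt m}, \text{ for every } n\le m.
\]
Now sum over $n$. The weights $\psi(x)\psi(y)\tilde q(y-x)$ have total mass at most $2$, so some pair with $y-x\in\{\pm v_1,\dots,\pm v_k\}$ is separated by at least $\sqrt m/16$ of the relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $H=\Zb/2\Zb\wr\Zb$. The group $G=\Zb\wr H$ is generated by $H$ and one further element $t$, subject to the relations that the $H$-conjugates of $t$ commute. Fix a finite symmetric generating set of $H$, and add $t^{\pm1}$ to get one for $G$.

For each large $m$, take $v_1,\dots,v_k$ from Lemma \ref{lemma:lattice}. Since $H$ has exponential growth and $k=m^4$, there are distinct $b_1,\dots,b_k\in H$ of length $O(\log m)$. Define $v\colon H\to\Zb^m$ by $v(b_i)=v_i$, and $v=0$ elsewhere. On $X_m=\Zb^m\times H$, set
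\[
h(x,b)=(x,hb) \text{ for } h\in H, \qquad t(x,b)=(x+v(b),b).
\]
The conjugate $h^{-1}th$ acts by $(x,b)\mapsto(x+v(hb),b)$. These maps commute, so we have an action of $G$. In particular, $(x,e)$ and $(x+v_i,e)$ are at distance $O(\log m)$ in the Schreier graph.

Let $X$ be the disjoint union of the $X_m$. Given $N$ uniformly bounded equivalence relations on $X$, with $N$ large, take $m=N$ and restrict them to $\Zb^m\times\{e\}\subseteq X_m$. The projection $X_m\to\Zb^m$ is Lipschitz, so the restricted classes have uniformly bounded Euclidean diameter. Lemma \ref{lemma:lattice} gives two points which are separated by at least $\sqrt N/16$ of the relations and are joined by a path of length $O(\log N)$. Each of these relations cuts an edge of the path. Hence one of its edges is cut at least $c\sqrt N/\log N$ times, with $c>0$ independent of $N$.
\end{proof}

\end{document}
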